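\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Minimal $a$-numbers via Dickson polynomials]
{Minimal $a$-numbers of Artin--Schreier curves via Dickson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G20, 14H30; Secondary 11T06, 14G17}
\keywords{Artin--Schreier curve, Cartier operator, $a$-number,
Dickson polynomial}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $d$ a positive integer prime to $p$.  Cais
and Ulmer proved that for a generic polynomial $f$ of degree $d$ in
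characteristic $p$, the $a$-number of the curve $y^p-y=f(x)$ equals the
lower bound of Booher and Cais.  We give a short proof of their theorem
by showing that the Dickson polynomial of degree $d$ attains the bound.
In particular, the bound is always attained over the prime field.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to determine the generic $a$-number of an
Artin--Schreier curve with one branch point by computing a single
explicit example.

\subsection{Background}
Throughout, $k$ is a perfect field of characteristic $p>2$.  Let $Z$ be
a smooth, projective, geometrically irreducible curve over $k$, and let
$x$ be a separating element of $k(Z)$.  The Cartier operator $\CC$ is
the additive map on rational differentials determined by the rules
\[
\CC(h^p\omega)=h\,\CC(\omega),\qquad
\CC(x^{n-1}\,dx)=
\begin{cases}
x^{n/p-1}\,dx&\text{if $p\mid n$,}\\
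0&\text{if $p\nmid n$.}
\end{cases}
\]
It preserves $H^0(Z,\Omega^1_Z)$, and the dimension of its kernel on
this space is the \emph{$a$-number} of $Z$.

The \emph{Dickson polynomials} $D_n\in\Z[x]$ (see \cite{LMT}) are the
rescaled Chebyshev polynomials given by $D_0=2$, $D_1=x$, and
$D_{n+1}=xD_n-D_{n-1}$.  By induction, $D_n$ is monic of degree $n$ for
$n\ge1$, and
\begin{equation}\label{eq:dickson}
D_n(u+u^{-1})=u^n+u^{-n}.
\end{equation}

\subsection{Results}
Fix a positive integer $d$ prime to $p$.  We identify polynomials
$f=a_0+\cdots+a_dx^d$ of degree $d$ with points of
$A=\{a_d\ne0\}\subseteq\A^{d+1}$.  For $f\in A(k)$, let $Y_f$ be the
smooth projective curve with affine equation
\[
Y_f:\qquad y^p-y=f(x).
\]
Booher and Cais \cite{BC} gave a lower bound for the $a$-number of
$Y_f$.  By \cite[\S2.2]{AM}, their bound is equal to
\[
L(d):=\sum_{\ell=1}^{(p-1)/2}\left(
\left\lfloor\frac{(p-\ell)d}{p}\right\rfloor
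-\left\lfloor\frac{(p^2+1-2\ell p)d}{2p^2}\right\rfloor\right).
\]
It is attained by every $f$ when $d\mid p-1$ \cite{FP}.  Abney-McPeek
et al.\ \cite{AM} found polynomials attaining it for all $d$ when $p=3$
or $5$.  Shi \cite{Shi} did so for all $p$ when $d=p^2\pm1$, and
reached further degrees by formal patching.  Cais and Ulmer
\cite[Thm.~1.3]{CU} then proved that for all $p$ and $d$, the bound is
attained on a non-empty open subset of $A$.  We prove their theorem in
the following stronger form.

\begin{thm}\label{thm:main}
There is a Zariski open subset $U\subseteq A$, defined over $\Fp$, such
that for $f\in A(k)$, the $a$-number of $Y_f$ is $L(d)$ if and only if
$f\in U(k)$.  The Dickson polynomial $D_d$ lies in $U(\Fp)$, so $U$ is
non-empty.
\end{thm}

Thus no extension of $k$ is needed to attain the bound, a point left
open in \cite[Rem.~3.7]{CU}.

The application to ordinary curves in \cite[Cor.~1.4]{CU} follows as it
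does there.  Namely, let $k$ be algebraically closed, let $X$ be an
ordinary curve, and let $P_1,\dots,P_B$ be distinct points of $X$, with
$B\ge1$.  According to \cite[Thm.~1.2 and \S2.2]{AM}, if the bound
$L(d)$ is attained for each of $d=d_1,\dots,d_B$, then $X$ has a
$\Z/p\Z$-cover branched exactly at the $P_b$, with ramification
invariants $d_b$, whose $a$-number has the least possible value
$\sum_bL(d_b)$.  Theorem~\ref{thm:main} supplies the hypothesis.

\subsection{Strategy}
In Section~\ref{s:fil} we write down linear equations for the kernel of
$\CC$.  Counting them gives the lower bound $L(d)$, so by
semicontinuity it suffices to find one $f$ attaining it.  In
Section~\ref{s:proof} we take $f=D_d$ and substitute $x=u+u^{-1}$.  For
degree reasons, $f=u^d+u^{-d}$ then acts in the relevant equations as
the monomial $u^d$, so each of them says that \emph{one} Laurent
coefficient $c_m$ vanishes.  The only relations among these
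coefficients are $c_{-m}=-c_m$, and it remains to count integers up to
sign.

The filtration and degree estimates in Section~\ref{s:fil}, and the
form of Theorem~\ref{thm:ref}, are taken from \cite[\S2]{CU}, which
builds on \cite{BC}.  The integers $\pm(pi-\lambda d)$ in our count
also occur in \cite[Prop.~3.2]{CU}, where they serve to compare the
numbers of rows and columns of a matrix.  Matching the lower bound with
an explicit example is the method of \cite{AM} and \cite{Shi}.  The
substitution $x=u+u^{-1}$ is a standard tool for curves defined by
Dickson polynomials (see, e.g., \cite{TTV}), and the automorphisms of
the curves $Y_{D_d}$ are studied in \cite[\S7]{KT}.  What appears to be
new is that these curves have minimal $a$-number, together with the
reason for it, Lemma~\ref{lem:key}.  That lemma replaces the main work
of \cite{CU}, in which a determinant in $a_0,\dots,a_d$ is shown to be
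non-zero using a monomial order and a greedy algorithm.  The only
result quoted in our proof is the standard basis of regular
differentials on $Y_f$.

\section{The filtration and a refined statement}\label{s:fil}
Let $f\in A(k)$ and $H=H^0(Y_f,\Omega^1_{Y_f})$.  By
\cite[Prop.~6.4.1]{St}, the cover $Y_f\to\mathbb{P}^1$ has degree $p$,
the genus of $Y_f$ is $g=(p-1)(d-1)/2$, and $H$ has the basis
\[
y^{j-1}x^{i-1}\,dx\qquad(i,j\ge1,\quad pi+dj<pd).
\]
For $h\in k[x]$, define $\deg(h\,dx)=1+\deg h$, with $\deg0=-\infty$,
and put
\[
n_j=\frac{(p-j)d}{p}\qquad(0\le j<p).
\]
Then $H$ consists of the differentials
\[
\omega=\sum_{j=1}^{p-1}y^{j-1}\eta_j,
\qquad \eta_j\in k[x]\,dx,\quad\deg\eta_j<n_j,
\]
and $\omega$ determines the $\eta_j$.  For $0<j<p$ the number $n_j$ is
not an integer, so $\eta_j$ ranges over a space of dimension
$\lfloor n_j\rfloor$.

Substituting $y=y^p-f$ gives
\begin{equation}\label{eq:theta}
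\omega=\sum_{\ell=1}^{p-1}y^{p(\ell-1)}\theta_\ell,
\qquad\text{where}\quad
\theta_\ell=\sum_{j=\ell}^{p-1}\binom{j-1}{\ell-1}(-f)^{j-\ell}\eta_j .
\end{equation}
Hence $\CC(\omega)=\sum_\ell y^{\ell-1}\CC(\theta_\ell)$.  Since
$1,y,\dots,y^{p-2}$ are linearly independent over $k(x)$, we have
$\CC(\omega)=0$ if and only if
\begin{equation}\label{eq:system}
\bigl(\text{coefficient of $x^{pi-1}\,dx$ in $\theta_\ell$}\bigr)=0
\qquad\text{for all $i\ge1$ and $0<\ell<p$,}
\end{equation}
that is, if and only if every $\theta_\ell$ is the differential of a
polynomial in $x$.

The term of index $j$ in $\theta_\ell$ has degree less than
\[
b(\ell,j):=(j-\ell)d+n_j=\frac{(p(j+1-\ell)-j)d}{p}.
\]
We use this notation for all $0\le j<p$, and we note that $b(\ell,j)$
increases with $j$.

\begin{defn}
For $0\le J<p$, let
\begin{align*}
K_J&=\{\omega\in H\mid \CC(\omega)=0
      \text{ and $\eta_j=0$ for all $j>J$}\},\\
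E_J&=\{(i,\ell)\in\Z^2\mid 1\le\ell\le J,\ 0<pi<b(\ell,J)\},\\
N_J&=\lfloor n_1\rfloor+\cdots+\lfloor n_J\rfloor-|E_J|.
\end{align*}
\end{defn}

The spaces $K_J$ and the sets $E_J$ increase with $J$.  We have
$K_0=0$ and $N_0=0$, and $\dim K_{p-1}$ is the $a$-number of $Y_f$.

If $\eta_j=0$ for $j>J$, then the equations \eqref{eq:system} with
$(i,\ell)\notin E_J$ hold for degree reasons.  So $K_J$ is defined by
$|E_J|$ linear equations in
$\lfloor n_1\rfloor+\cdots+\lfloor n_J\rfloor$ unknowns, and
\begin{equation}\label{eq:lower}
\dim K_J\ge N_J\qquad\text{for every $f\in A(k)$.}
\end{equation}
For $J>0$ the number $b(\ell,J)$ is not an integer, so
$|E_J|=\sum_{\ell=1}^J\lfloor b(\ell,J)/p\rfloor$.  When $J=(p-1)/2$ we
have $b(\ell,J)/p=(p^2+1-2\ell p)d/(2p^2)$, and therefore
\begin{equation}\label{eq:L}
N_{(p-1)/2}=L(d).
\end{equation}

Here is the refined statement, which we prove in Section~\ref{s:proof}.

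\begin{thm}\label{thm:ref}
Suppose that $f=D_d$.
\begin{enumerate}
\item If $0<J\le(p+1)/2$, then $\dim K_J=N_J$.
\item If $(p+1)/2\le J<p$, then $K_J=K_{J-1}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:ref} implies
Theorem~\ref{thm:main}]
By \eqref{eq:lower} and \eqref{eq:L}, the $a$-number of $Y_f$ is at
least $L(d)$ for every $f$.  For $f=D_d$, Theorem~\ref{thm:ref} shows
that it equals $\dim K_{(p-1)/2}=L(d)$.

Now \eqref{eq:system} is a linear system in the $g$ coefficients of
$\omega$, and its matrix has entries in $\Fp[a_0,\dots,a_d]$.  We have
just seen that the rank of this matrix is at most $g-L(d)$ at every
$f\in A(k)$, with equality at $D_d$.  Take $U$ to be the open set where
the rank is at least $g-L(d)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ref}}\label{s:proof}
Let $f=D_d$, and embed $k[x]$ in $k[u,u^{-1}]$ by $x=u+u^{-1}$.  By
\eqref{eq:dickson}, $f=u^d+u^{-d}$.  For $\eta\in k[x]\,dx$, define
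$c_m(\eta)\in k$ by
\[
\eta=\sum_{m\in\Z}c_m(\eta)\,u^m\,\frac{du}{u}.
\]
These coefficients have the following properties.
\begin{itemize}
\item[(a)] $c_{-m}(\eta)=-c_m(\eta)$.
\item[(b)] $c_m(\eta)=0$ for $m>\deg\eta$, and $c_1,\dots,c_n$ form a
  system of linear coordinates on the $n$-dimensional space
  $\{\eta\mid\deg\eta\le n\}$.
\item[(c)] If $\eta$ is the differential of a polynomial in $x$, then
  $c_m(\eta)=0$ whenever $p\mid m$.
\end{itemize}
Indeed, $x^{i-1}\,dx=(u+u^{-1})^{i-1}(u-u^{-1})\,du/u$.  The Laurent
polynomial here changes sign under $u\mapsto u^{-1}$ and has highest
term $u^i$, which gives (a) and (b).  Property (c) holds because the
differential of $u^m$ is $mu^m\,du/u$.

\begin{lemma}\label{lem:key}
Let $0<J<p$ and $\omega\in K_J$.  Suppose that $m$ and $\lambda$ are
integers with
\[
m\ge-\frac{(J-1)d}{p},\qquad 0\le\lambda<J,\qquad p\mid m+\lambda d.
\]
Then $c_{|m|}(\eta_J)=0$.
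\end{lemma}

\begin{proof}
Put $\ell=J-\lambda$.  By \eqref{eq:system} and (c), we have
$c_{m+\lambda d}(\theta_\ell)=0$.  The terms of $\theta_\ell$ with
$j<J$ have degree less than
\[
b(\ell,J-1)=\lambda d-\frac{(J-1)d}{p}\le m+\lambda d,
\]
so by (b) they do not contribute to this coefficient.  The only other
term is $\pm\binom{J-1}{\lambda}f^\lambda\eta_J$, and the binomial
coefficient is non-zero in $k$ because $J<p$.  Expanding
$f^\lambda=(u^d+u^{-d})^\lambda$, we get
\[
0=c_{m+\lambda d}(f^\lambda\eta_J)
 =\sum_{s=0}^{\lambda}\binom{\lambda}{s}c_{m+2sd}(\eta_J).
\]
Since $m>-d$, we have $m+2sd>d>\deg\eta_J$ for $s\ge1$.  Thus the sum
reduces to $c_m(\eta_J)$, and the lemma follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
By (b), the map
\begin{equation}\label{eq:inj}
K_J/K_{J-1}\longrightarrow k^{\lfloor n_J\rfloor},\qquad
\omega\longmapsto\bigl(c_r(\eta_J)\bigr)_{1\le r\le n_J}
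\end{equation}
is injective.  We count coordinates which Lemma~\ref{lem:key} forces to
vanish.

(1) Let $0<J\le(p+1)/2$.  A pair $(i,\ell)\in E_J\setminus E_{J-1}$
satisfies $b(\ell,J-1)\le pi<b(\ell,J)$.  (When $\ell=J$, the first
inequality holds because $b(J,J-1)\le0$.)  Setting $\lambda=J-\ell$ and
$m=pi-\lambda d$, we obtain
\[
-n_J\le-\frac{(J-1)d}{p}\le m<n_J.
\]
So $|m|\le n_J$, and by the lemma $c_{|m|}(\eta_J)=0$ for all
$\omega\in K_J$.

We claim that the integers $|m|$ obtained in this way are non-zero and
distinct.  Let $m=pi-\lambda d$ and $m'=pi'-\lambda'd$ come from two
pairs, possibly equal.  If $m=m'$, then $\lambda\equiv\lambda'\pmod p$,
so the pairs coincide.  If $m=-m'$, then
$(\lambda+\lambda')d=p(i+i')>0$, so $\lambda+\lambda'$ is a positive
multiple of $p$.  This is impossible, since
$\lambda+\lambda'\le2(J-1)<p$.  The claim follows.

Hence $|E_J|-|E_{J-1}|$ distinct coordinates vanish on the image of
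\eqref{eq:inj}, and
\[
\dim K_J-\dim K_{J-1}\le\lfloor n_J\rfloor-|E_J|+|E_{J-1}|=N_J-N_{J-1}.
\]
Summing these inequalities gives $\dim K_J\le N_J$, and
\eqref{eq:lower} gives equality.

(2) Let $(p+1)/2\le J<p$ and $1\le r\le n_J$.  The integers
$\pm\lambda d$ with $0\le\lambda\le(p-1)/2$ represent every class
modulo $p$.  So there are $m\in\{r,-r\}$ and $0\le\lambda<J$ with
$p\mid m+\lambda d$.  In this range of $J$ we have
$m\ge-n_J\ge-(J-1)d/p$, so the lemma gives $c_r(\eta_J)=0$ for all
$\omega\in K_J$.  Thus the injection \eqref{eq:inj} is zero, and
$K_J=K_{J-1}$.
\end{proof}

We illustrate the count with the running example of \cite{CU}, where
$p=5$ and $d=18$.  The table lists the values of $m$ used in the proof.
\[
\begin{array}{c|c|ccc|c}
J&\lfloor n_J\rfloor&\lambda=0&\lambda=1&\lambda=2&\dim K_J/K_{J-1}\\
\hline
1&14&5,\,10& & &12\\
2&10&5,\,10&-3,\,2,\,7& &5\\
3&7&5&-3,\,2,\,7&-6,\,-1,\,4&0\\
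4&3& &-3,\,2&-1&0
\end{array}
\]
The $a$-number is $12+5=17=L(18)$.

\begin{rem}
The semicontinuity argument of Section~\ref{s:fil} applies to each
$K_J$ separately.  It shows that both parts of Theorem~\ref{thm:ref}
hold for all $f$ in an open neighborhood of $D_d$, which recovers the
filtered statement \cite[Thm.~2.5]{CU} as well.
\end{rem}

\begin{thebibliography}{AMBB+22}

\bibitem[AMBB+22]{AM}
F.~Abney-McPeek, H.~Berg, J.~Booher, S.~M.~Choi, V.~Fukala, M.~Marinov,
T.~M\"uller, P.~Narkiewicz, R.~Pries, N.~Xu, and A.~Yuan,
\emph{Realizing Artin--Schreier covers with minimal $a$-numbers in
positive characteristic}, Involve \textbf{15} (2022), no.~4, 559--590.

\bibitem[BC20]{BC}
J.~Booher and B.~Cais, \emph{$a$-numbers of curves in Artin--Schreier
covers}, Algebra Number Theory \textbf{14} (2020), no.~3;
arXiv:1807.10313.

\bibitem[CU26]{CU}
B.~Cais and D.~Ulmer, \emph{Minimal $a$-numbers of Artin--Schreier
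covers of ordinary curves}, preprint (2026), arXiv:2604.20091.

\bibitem[FP13]{FP}
S.~Farnell and R.~Pries, \emph{Families of Artin--Schreier curves with
Cartier--Manin matrix of constant rank}, Linear Algebra Appl.\
\textbf{439} (2013), 2158--2166.

\bibitem[KT26]{KT}
A.~Kazemifard and S.~Tafazolian, \emph{Automorphisms of Kummer and
Artin--Schreier curves defined by Chebyshev polynomials}, preprint
(2026), arXiv:2611.10255.

\bibitem[LMT93]{LMT}
R.~Lidl, G.~L.~Mullen, and G.~Turnwald, \emph{Dickson polynomials},
Pitman Monographs and Surveys in Pure and Applied Mathematics, vol.~65,
Longman, 1993.

\bibitem[Shi24]{Shi}
I.~Y.~Shi, \emph{An infinite family of Artin--Schreier curves with
minimal $a$-number}, arXiv:2411.11201.

\bibitem[Sti09]{St}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed.,
Graduate Texts in Mathematics, vol.~254, Springer, 2009.

\bibitem[TTV91]{TTV}
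W.~Tautz, J.~Top, and A.~Verberkmoes, \emph{Explicit hyperelliptic
curves with real multiplication and permutation polynomials}, Canad.\
J.\ Math.\ \textbf{43} (1991), 1055--1064.

\end{thebibliography}

\end{document}
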